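\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\af}{\mathtt a}
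\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fd}{fin.dim}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Cells and finitistic dimensions of blocks]{Cells and finitistic dimensions of blocks in category~$\cO$ for classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finitistic dimension of every block of the BGG category~$\cO$, integral or not, for the basic classical, queer and periplectic Lie superalgebras. We do the same for the intersection of a block with any parabolic category~$\cO$. To this end we attach a Kazhdan--Lusztig cell to each simple module and classify the cells which occur in a given block. This also yields the Gelfand--Kirillov dimensions which occur in the block. The answers depend only on the stabilisers of the $\rho$-shifted highest weights. For $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(d|2n)$ and $\fq(n)$ we express the finitistic dimension in terms of the core. The proof is uniform and uses no character formula for the simple modules of the superalgebra.
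\end{abstract}

\maketitle

\section{Introduction}

For a reductive Lie algebra, the size of the simple modules in a block of the Bernstein--Gelfand--Gelfand category~$\cO$ is governed by the walls on which the highest weights lie. By work of Joseph, Barbasch--Vogan and Lusztig, see \cite{Jo1,BV,Lu1}, these walls determine which Kazhdan--Lusztig cells, and hence which Gelfand--Kirillov dimensions, appear in the block. They also determine its global dimension. Mazorchuk expressed the projective dimensions of injective modules through Lusztig's $\af$-function in \cite{Ma1,Ma2}, and Coulembier and Mazorchuk extended this to singular and parabolic blocks in \cite{CM1,CM2}.

For a Lie superalgebra the global dimension of a block is usually infinite. Its place is taken by the {\em finitistic dimension}, the supremum of those projective dimensions which are finite. Mazorchuk proved in~\cite{Ma3} that this is finite for classical Lie superalgebras. Its value on the whole of category~$\cO$, or of a parabolic category~$\cO$, is known, see \cite{CS,ChM}, and Chen and Wang recently computed it for Whittaker categories in~\cite{ChW}. These values only see the most regular blocks. For individual blocks, the problem was solved by Coulembier and Serganova in \cite[Theorem~6.4]{CS} for the integral blocks of $\mathfrak{gl}(m|n)$. To the best of our knowledge it has remained open for the orthosymplectic and queer superalgebras, where singular atypical blocks abound.

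The argument for $\mathfrak{gl}(m|n)$ compares a simple module with the simple $\fg_\ev$-module of the same highest weight, and relies on the short $\Z$-grading of the superalgebra. Without such a grading the singularity of a single highest weight is misleading. For instance, the trivial module of $\fq(n)$ is as small as possible, while its $\rho$-shifted highest weight lies on every wall. The central characters of restrictions to $\fg_\ev$ are misleading too, see Remark~\ref{remq}.

In this paper we solve the problem for all blocks of all basic classical Lie superalgebras, of $\fq(n)$ and of $\mathfrak{pe}(n)$. Consider a block~$\cB$, with integral Weyl group~$W$ and set of $\rho$-shifted highest weights~$X_\cB$. For $\Lambda\in X_\cB$, let $W_{J(\Lambda)}$ be the stabiliser of the antidominant element of $W\Lambda$. We attach a right cell in~$W$ to every simple module in~$\cB$. Our main result, Theorem~\ref{thmcells}, states that {\em a right cell occurs in~$\cB$ if and only if it contains a shortest coset representative for $W/W_{J(\Lambda)}$, for some $\Lambda\in X_\cB$}. Writing $w_0$ and $w_J$ for the longest elements of $W$ and~$W_J$, and
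\begin{equation}\label{aB}
\af_\cB=\max_{\Lambda\in X_\cB}\af(w_0w_{J(\Lambda)}),
\end{equation}
we deduce that
$$\fd\cB=2\af_\cB\qquad\mbox{and}\qquad \min_{0\neq M\in\cB}\GK M=|\Delta_\ev^+|-\af_\cB.$$
We obtain a similar formula in the parabolic setting. For $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(d|2n)$ and $\fq(n)$, and for integral blocks of the exceptional superalgebras, we evaluate the maximum in~\eqref{aB} in terms of the core. We also find that, in an atypical block of a basic classical or queer superalgebra, every cell which occurs at all occurs infinitely often.

The proof uses two expansions of the same rational function, the numerator of a simple character. Its expansion in terms of Verma modules is in general infinite, but it is supported on~$X_\cB$. Its Taylor expansion at the origin exists because the odd Weyl denominator does not vanish there. The first term of the latter is a sum of Joseph's polynomials from \cite{Jo1,Jo2}, so it remembers the cell. Differential operators with constant coefficients pass information from one expansion to the other. The coefficients of the first expansion are never needed, which is why the method applies to $\fq(n)$.

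We fix notation and collect the results we need on Lie algebras in Section~\ref{secpre}. Section~\ref{secnum} introduces the cell of a simple module and the two expansions. The classification of cells is in Section~\ref{seccells} and its homological consequences are in Section~\ref{secfd}. Section~\ref{seccore} contains the formulae in terms of the core.

\section{Preliminaries}\label{secpre}

\subsection{Classical Lie superalgebras}
We work over $\C$. Let $\fg=\fg_\ev\oplus\fg_\od$ be a finite dimensional Lie superalgebra such that $\fg_\ev$ is reductive and acts semisimply on~$\fg_\od$. Fix a Cartan subalgebra $\ft$ of $\fg_\ev$, with roots $\Delta_\ev$ and Weyl group $W_\fg$. The group of integral weights is
$$P=\{\mu\in\ft^\ast\,|\,\langle\mu,\alpha^\vee\rangle\in\Z\mbox{ for all }\alpha\in\Delta_\ev\}.$$
It contains all weights of $\fg$. Choose $z\in\ft$ with ${\rm Re}\,\beta(z)\neq0$ for each non-zero weight $\beta$ of~$\fg$. The sign of ${\rm Re}\,\beta(z)$ defines a decomposition $\fg=\fn^-\oplus\fh\oplus\fn$, where $\fh$ is the centraliser of~$\ft$, and a positive system $\Delta^+_\ev$ with half sum~$\rho_0$. Let $\Delta^-$ and $\Delta^-_\od$ be the multisets of weights of $\fn^-$ and $\fn^-_\od$. We set
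$$D_0=\prod_{\alpha\in\Delta_\ev^+}(e^{\alpha/2}-e^{-\alpha/2}),\quad D_1=\prod_{\beta\in\Delta_\od^-}(e^{\beta/2}+e^{-\beta/2}),\quad \rho=\rho_0+\frac12\sum_{\beta\in\Delta^-_\od}\beta.$$
Our only further assumption is that
\begin{equation}\label{inv}
D_1\mbox{ is invariant under }W_\fg.
\end{equation}
This holds for any $z$ if $\fg_\od$ is a self-dual $\fg_\ev$-module, so in particular for all basic classical Lie superalgebras and for $\fq(n)$. It also holds if $\fn^-_\od$ is stable under $\fg_\ev$, as for $\mathfrak{pe}(n)$ with its standard Borel subalgebra.

\subsection{Category $\cO$ and its blocks}
Category $\cO$ consists of the finitely generated $\fg$-supermodules which are semisimple over $\ft$ and locally finite over~$\fn$, with even morphisms. We write $\cO^0$ for the same category for~$\fg_\ev$. The functors
$$\Res:\cO\to\cO^0\qquad\mbox{and}\qquad\Ind,\Coind:\cO^0\to\cO$$
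are exact. The last two differ by tensoring with a one dimensional $\fg_\ev$-module, see \cite{BF}. By adjunction, all three therefore preserve projective as well as injective objects. The category $\cO$ has enough of both, and its objects have finite length. The functors $\Res\Ind$ and $\Res\Coind$ are given by tensoring with $\bigwedge\fg_\od$ and its dual.

For $\lambda\in\ft^\ast$ there is, up to parity, one simple $\fh$-supermodule on which $\ft$ acts through~$\lambda$. We denote its dimension by~$d_\lambda$. Inducing it from $\fh\oplus\fn$ gives the Verma module $M(\lambda)$, with simple top $L(\lambda)$ and character
\begin{equation}\label{chVerma}
\ch M(\lambda)=d_\lambda\, e^{\lambda+\rho}D_1/D_0.
\end{equation}
Up to parity, the $L(\lambda)$ are all the simple objects of $\cO$, see e.g.~\cite{Ma3}.

We suppress parity from now on. Accordingly, a {\em block} is a minimal non-zero direct summand $\cB$ of $\cO$ which is stable under parity shift. It is either indecomposable or the sum of two equivalent indecomposable categories. The sets
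$$X_\cB=\{\lambda+\rho\,|\,L(\lambda)\in\cB\}$$
form a partition of $\ft^\ast$. The component in $\cB$ of $M\in\cO$ is denoted by~$M_\cB$.

\subsection{Kazhdan--Lusztig cells}\label{subcells}
All weights of the modules in a block $\cB$ lie in one coset $\Xi\in\ft^\ast/P$, which we now fix. We call $\cB$ {\em integral} if $\Xi=P$. Let $\Delta_\Xi\subset\Delta_\ev$ consist of the roots whose coroots take integer values on~$\Xi$. Its Weyl group is denoted by~$W$, and the simple reflections for $\Delta_\Xi\cap\Delta_\ev^+$ by~$\Sigma$. For $J\subset\Sigma$ we have the parabolic subgroup $W_J$ with longest element~$w_J$, and
$$W^J=\{w\in W\,|\,ws>w\mbox{ for all }s\in J\}.$$
We put $w_0=w_\Sigma$ and $\cL(w)=\{s\in\Sigma\,|\,sw<w\}$.

Call $\nu\in\ft^\ast$ {\em real} if $\langle\nu,\alpha^\vee\rangle\in\R$ for all $\alpha\in\Delta_\Xi$, and {\em antidominant} if moreover these numbers are $\le0$ for the positive roots in~$\Delta_\Xi$. Since $2\rho\in P$, the elements of $\Xi$, $P+\rho$ and $X_\cB\subset\Xi+\rho$ are real. The $W$-orbit of a real weight $\nu$ has a unique antidominant element. We define $J(\nu)\subset\Sigma$ by requiring that the stabiliser of this element be $W_{J(\nu)}$.

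We use the Kazhdan--Lusztig basis
$$C_w=\sum_{y\le w}(-1)^{l(w)-l(y)}P_{y,w}(1)\,y$$
of $\C W$, the preorders $\le_L$, $\le_R$, $\le_{LR}$ of \cite{KL}, in which $w_0$ is minimal, and Lusztig's function $\af:W\to\N$. The following facts are in \cite{KL,Lu1,Lu2}.
\begin{enumerate}[({C}1)]
\item We have $sC_w=-C_w$ if $sw<w$, and $C_ws=-C_w$ if $ws<w$.
\item The $C_y$ with $y\le_Rw$ span a right ideal. Those with $y\le_{LR}w$ span a two-sided ideal.
\item If $y\le_Rw$, then $\cL(y)\supset\cL(w)$. Each $W^J$ is a union of left cells.
\item If $y\le_{LR}w$, then $\af(y)\ge\af(w)$, with equality only if $y$ and $w$ lie in the same two-sided cell.
\item A left cell and a right cell in the same two-sided cell intersect.
\end{enumerate}
Every $w\in W^J$ lies below $w_0w_J\in W^J$ in the left weak order, so $w_0w_J\le_Lw$. Hence
\begin{equation}\label{maxa}
\max_{w\in W^J}\af(w)=\af(w_0w_J).
\end{equation}

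For a two-sided cell $\bc$, let $\cJ_{\le\bc}$ be the span of the $C_y$ with $y\le_{LR}\bc$, and $\cJ_{<\bc}$ the span of those which in addition have $y\notin\bc$. Both are two-sided ideals. So there is a central idempotent $\epsilon_\bc$ with
$$\cJ_{\le\bc}=\cJ_{<\bc}\oplus\epsilon_\bc\C W.$$
Since the characters of $W$ are real, $\epsilon_\bc$ is fixed by the anti-involution $x\mapsto x^{-1}$. We let $W$ act on formal exponentials by $xe^\nu=e^{x\nu}$.

\begin{lemma}\label{lemperm}
For a real weight $\nu$ and a right cell $\Gamma$ in a two-sided cell~$\bc$, we have
$$\Gamma\cap W^{J(\nu)}\neq\emptyset\quad\Leftrightarrow\quad\epsilon_\bc e^\nu\neq0.$$
If this holds for $\nu$, it holds for each real weight whose stabiliser in $W$ is contained in that of~$\nu$.
\end{lemma}
\begin{proof}
For the equivalence we may take $\nu$ antidominant. By (C1) we have $C_we^\nu=0$ for $w\notin W^{J(\nu)}$. Counting dimensions then shows that
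\begin{equation}\label{basis}
\{C_we^\nu\,|\,w\in W^{J(\nu)}\}\mbox{ is a basis of }\C We^\nu.
\end{equation}
So $\bc$ meets $W^{J(\nu)}$ precisely when $\cJ_{\le\bc}e^\nu\neq\cJ_{<\bc}e^\nu$. As $\epsilon_\bc$ annihilates $\cJ_{<\bc}$, this is equivalent to $\epsilon_\bc e^\nu\ne0$. By (C3) and (C5), $\bc$ meets $W^{J(\nu)}$ if and only if $\Gamma$ does. Finally, if $\nu'$ has a smaller stabiliser, then $\C We^\nu$ is a quotient of $\C We^{\nu'}$.
\end{proof}

\subsection{The underlying Lie algebra}
The simple objects of $\cO^0$ with weights in $\Xi$ are the modules $L_0(w,\gamma)$ of highest weight $w\gamma-\rho_0$, for $\gamma\in\Xi$ antidominant and $w\in W^{J(\gamma)}$. The Kazhdan--Lusztig theorem, combined with translation to the walls and with \cite{So} for non-integral weights, gives
\begin{equation}\label{KLformula}
D_0\ch L_0(w,\gamma)=C_we^\gamma,
\end{equation}
see \cite{Hu}. By \cite{Jo1,BV,Lu1}, see also \cite{BX} for this formulation, we have
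\begin{equation}\label{GK0}
\GK L_0(w,\gamma)=|\Delta_\ev^+|-\af(w).
\end{equation}

Let $\fp$ be a standard parabolic subalgebra of $\fg_\ev$, and $I$ the set of simple reflections of its Levi factor. We denote by $\cO^\fp$, $\cO^{0,\fp}$ and $\cB^\fp$ the subcategories of locally $\fp$-finite modules. We have $\cB^\fp=0$ unless the roots of the Levi factor lie in~$\Delta_\Xi$. We always assume they do, so that $I\subset\Sigma$. Then $L_0(w,\gamma)$ lies in $\cO^{0,\fp}$ if and only if $I\subset\cL(w)$. In that case its injective hull and projective cover in $\cO^{0,\fp}$ satisfy
\begin{equation}\label{pd0}
\pd_{\cO^{0,\fp}}I_0^\fp(w,\gamma)=\id_{\cO^{0,\fp}}P_0^\fp(w,\gamma)=2\af(w)-2l(w_I).
\end{equation}
For integral weights this is proved in \cite{CM2}, building on \cite{Ma1,Ma2}. The two dimensions agree by the simple preserving duality. The general case follows from the equivalences in \cite[Theorem~11]{So}. These respect the labels~$w$, and hence the Serre subcategories defined by $I\subset\cL(w)$.

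\section{Simple modules and their numerators}\label{secnum}

\subsection{The cell of a simple module}

\begin{lemma}\label{lemtensor}
Let $V$ be a finite dimensional semisimple $\fg_\ev$-module. Each composition factor of $V\otimes L_0(w,\gamma)$ is of the form $L_0(y,\gamma')$ with $y\le_Rw$.
\end{lemma}
\begin{proof}
Since $\ch V$ is $W$-invariant, \eqref{KLformula} gives
$$D_0\ch(V\otimes L_0(w,\gamma))=\sum_\eta\dim V_\eta\, C_we^{\gamma+\eta}.$$
Write $\gamma+\eta=x\gamma'$ with $x\in W$ and $\gamma'$ antidominant. By (C2), $C_wxe^{\gamma'}$ is a linear combination of the $C_ye^{\gamma'}$ with $y\le_Rw$. Each of these is zero or equal to $D_0\ch L_0(y,\gamma')$, and the simple characters are linearly independent.
\end{proof}

\begin{proposition}\label{propcell}
For each simple module $L\in\cB$ there is a unique right cell $\Gamma(L)\subset W$ with the following properties.
\begin{enumerate}[$(i)$]
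\item If $L_0(w,\gamma)$ is a submodule or a quotient of $\Res L$, then $w\in\Gamma(L)$.
\item If $L_0(y,\gamma)$ is a composition factor of $\Res L$, then $y\le_R\Gamma(L)$.
\end{enumerate}
Moreover, $\GK L=|\Delta_\ev^+|-\af(\Gamma(L))$, and $L\in\cO^\fp$ if and only if $I\subset\cL(\Gamma(L))$.
\end{proposition}
\begin{proof}
Let $L_0(w,\gamma)$ be a submodule or a quotient of $\Res L$. Then $L$ is a quotient of $\Ind L_0(w,\gamma)$ or a submodule of $\Coind L_0(w,\gamma)$. By Lemma~\ref{lemtensor}, every composition factor $L_0(y,\gamma')$ of $\Res L$ satisfies $y\le_Rw$. In particular, any two such $w$ lie in the same right cell. The remaining claims follow from \eqref{GK0}, (C3) and~(C4).
\end{proof}

We say that a right cell {\em occurs} in $\cB$ if it equals $\Gamma(L)$ for a simple $L\in\cB$.

\subsection{Two expansions}
Let $\cR$ be the ring of formal sums $\sum n_\mu e^\mu$ whose support is contained in a finite union of sets $\mu+\N\Delta^-$. The finite sums form a subring~$\cE$, which is a domain. Both $D_0$ and $D_1$ are invertible in~$\cR$. We define the {\em numerator} of $M\in\cO$ as
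$$N(M)=D_0D_1^{-1}\ch M\;\in\cR.$$
For $Y\subset\ft^\ast$ we write $F|_Y$ for the part of $F\in\cR$ supported on~$Y$.

\begin{lemma}\label{lemsupp}
For $M\in\cO$ we have $N(M_\cB)=N(M)|_{X_\cB}$.
\end{lemma}
\begin{proof}
A Verma module has a simple top, so it lies in one block. Inverting the unitriangular matrix of composition multiplicities expresses $\ch L(\lambda)$ as a possibly infinite linear combination of the $\ch M(\mu)$, for $\mu\in\lambda+\N\Delta^-$ such that $L(\mu)$ is in the block of~$L(\lambda)$. By~\eqref{chVerma}, the numerator of any module in a block $\cB'$ is thus supported on~$X_{\cB'}$. These sets are disjoint.
\end{proof}

By \eqref{KLformula} we have $D_0\ch M\in\cE$, so $N(M)$ belongs to the subring $\cE[D_1^{-1}]\subset\cR$. Regard $e^\mu$ as the function $h\mapsto e^{\mu(h)}$ on~$\ft$. Since $D_1(0)=2^{\dim\fn^-_\od}$ is non-zero, Taylor expansion at $0$ defines a ring homomorphism
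\begin{equation}\label{Taylor}
\cE[D_1^{-1}]\to\prod_{k\ge0}S^k(\ft^\ast),\qquad F\mapsto\sum_{k\ge0}[F]_k.
\end{equation}
A polynomial $f\in S(\ft)=\C[\ft^\ast]$ acts on $\cR$ by
\begin{equation}\label{diffop}
\partial_f\sum n_\mu e^\mu=\sum n_\mu f(\mu)e^\mu.
\end{equation}
It acts on power series on $\ft$ as a differential operator with constant coefficients. The elements of $\ft$ act by derivations on both rings, and the two actions agree on~$\cE$. Hence each $\partial_f$ preserves $\cE[D_1^{-1}]$ and commutes with~\eqref{Taylor}.

The next lemma is essentially due to Joseph, see \cite{Jo1,Jo2}. We include a proof of the form we need.

\begin{lemma}\label{lemJoseph}
Let $\gamma\in\Xi$ be antidominant and $w\in W^{J(\gamma)}$. Let $\bc$ be the two-sided cell of $w$ and put $a=\af(w)$. Then $[C_we^\gamma]_k=0$ for $k<a$. The polynomial $[C_we^\gamma]_a$ is fixed by~$\epsilon_\bc$, and it is positive at each $h\in\ft$ with $\alpha(h)\in\Z_{>0}$ for all $\alpha\in\Delta^+_\ev$.
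\end{lemma}
\begin{proof}
The associated graded of $L_0(w,\gamma)$ for the PBW filtration is a cyclic $S(\fn_\ev^-)$-module. By~\eqref{GK0} it has Krull dimension $r=|\Delta_\ev^+|-a$. For $h$ as in the statement, $-h$ defines a positive grading on $S(\fn^-_\ev)$. The corresponding Hilbert series has a pole of order $r$ at~$1$, so the character evaluated at $th$ behaves as a positive multiple of $t^{-r}$ for $t\to0^+$. Also $D_0(th)$ behaves as a positive multiple of $t^{|\Delta^+_\ev|}$. By~\eqref{KLformula}, $(C_we^\gamma)(th)$ thus behaves as a positive multiple of~$t^a$. These $h$ are Zariski dense in~$\ft$, which proves the vanishing and the positivity.

Now consider the $W$-equivariant map $\cJ_{\le\bc}\to S^a(\ft^\ast)$ given by $C\mapsto[Ce^\gamma]_a$. For $C_y\in\cJ_{<\bc}$ we have $\af(y)>a$ by~(C4). Either $C_ye^\gamma=0$ or the first paragraph applies to~$y$, so the map vanishes on~$\cJ_{<\bc}$. Therefore $\epsilon_\bc$ acts as the identity on its image.
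\end{proof}

\begin{proposition}\label{proplead}
Let $L\in\cB$ be simple, $\bc$ the two-sided cell containing $\Gamma(L)$ and $a=\af(\bc)$. Then $[N(L)]_a$ is non-zero and fixed by~$\epsilon_\bc$.
\end{proposition}
\begin{proof}
The element $D_0\ch L$ is the sum of the $C_ye^\gamma$ over the composition factors $L_0(y,\gamma)$ of $\Res L$. By Proposition~\ref{propcell} and (C4), each of these has $y\in\bc$ or $\af(y)>a$, and the first case does appear. Lemma~\ref{lemJoseph} shows that $[D_0\ch L]_k=0$ for $k<a$ and that $[D_0\ch L]_a$ is fixed by~$\epsilon_\bc$. By the positivity in that lemma, this term is non-zero. It follows that $[N(L)]_a=D_1(0)^{-1}[D_0\ch L]_a$ has the same properties.
\end{proof}

\section{The cells of a block}\label{seccells}

For a block $\cB$ we introduce the subset
$$W^\cB=\bigcup_{\Lambda\in X_\cB}W^{J(\Lambda)}\;\subset\;W.$$

\begin{theorem}\label{thmcells}
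Let $\fg$ satisfy \eqref{inv} and let $\cB$ be a block of~$\cO$. A right cell of $W$ occurs in $\cB$ if and only if it intersects~$W^\cB$.
\end{theorem}

By Proposition~\ref{propcell} and equation~\eqref{maxa}, this has the following consequence.

\begin{corollary}\label{corGK}
The Gelfand--Kirillov dimensions of the simple modules in $\cB$ are exactly the numbers $|\Delta_\ev^+|-\af(w)$ with $w\in W^\cB$. The smallest is $|\Delta^+_\ev|-\af_\cB$.
\end{corollary}

The rest of this section contains the proof of the theorem. We start with a stronger form of one implication.

\begin{proposition}\label{propnec}
For each simple $L\in\cB$ there is a weight $\Lambda$ in the support of $N(L)$ such that $\Gamma(L)\cap W^{J(\Lambda)}\neq\emptyset$.
\end{proposition}
\begin{proof}
Take $\bc$ and $a$ as in Proposition~\ref{proplead}. The pairing $\langle f,F\rangle=(\partial_fF)(0)$ between $S(\ft)$ and power series on $\ft$ is $W$-invariant, and it is perfect in each degree. The idempotent $\epsilon_\bc$ is self-adjoint for it. By Proposition~\ref{proplead} we can therefore choose $f\in S^a(\ft)$ with
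$$\epsilon_\bc f=f\qquad\mbox{and}\qquad\langle f,[N(L)]_a\rangle\neq0.$$
The Taylor series of $\partial_fN(L)$ then has a non-zero constant term. In particular $\partial_fN(L)$ is a non-zero element of~$\cR$. By~\eqref{diffop}, there is a weight $\Lambda$ in the support of $N(L)$ with $f(\Lambda)\neq0$. We find
$$\langle f,\epsilon_\bc e^\Lambda\rangle=\langle f,e^\Lambda\rangle=f(\Lambda)\neq0.$$
So $\epsilon_\bc e^\Lambda\neq0$. The weight $\Lambda$ is real by Lemma~\ref{lemsupp}, and Lemma~\ref{lemperm} applies.
\end{proof}

For the converse we construct simple modules by induction from~$\fg_\ev$. The following is a variant of the extremal weight argument behind translation functors, see \cite[Chapter~7]{Hu}.

\begin{lemma}\label{lemind}
Let $\nu\in\Xi+\rho$ be antidominant. There are an antidominant $\gamma\in\Xi$ with $J(\gamma)\subset J(\nu)$ and an integer $m>0$ such that
$$N(\Ind L_0(w,\gamma))|_{W\nu}=m\,C_we^\nu\qquad\mbox{for all }w\in W^{J(\nu)}.$$
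The difference $\nu-\gamma$ belongs to a finite set which does not depend on~$\nu$.
\end{lemma}
\begin{proof}
The character of $\bigwedge\fg_\od$ is the product of $1+e^\beta$ over the weights of~$\fg_\od$. Hence
$$D_1':=D_1^{-1}\ch{\textstyle\bigwedge}\fg_\od=\sum_\eta m_\eta e^\eta$$
is a finite sum with $m_\eta\in\N$, supported in $P+\rho$. It is $W$-invariant by~\eqref{inv}. Equation~\eqref{KLformula} gives
\begin{equation}\label{numind}
N(\Ind L_0(w,\gamma))=D_1'\,C_we^\gamma=C_w(D_1'e^\gamma)\;\in\cE.
\end{equation}

Equip $\R\Delta_\Xi$ with a $W$-invariant inner product. For a real weight $\mu$, let $\bar\mu\in\R\Delta_\Xi$ be the element which has the same pairings with the coroots of~$\Delta_\Xi$. Then $\mu-\bar\mu$ is fixed by~$W$. Choose $\eta_0$ in the support of $D_1'$ for which $(\bar\nu,\bar\eta_0)$ is minimal. On a $W$-orbit, the inner product with the antidominant vector $\bar\nu$ attains its minimum at the dominant element. So we may assume that $-\eta_0$ is antidominant. Then $\gamma=\nu-\eta_0$ lies in~$\Xi$, is antidominant and satisfies $J(\gamma)\subset J(\nu)$.

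Suppose that $\gamma+\eta=x\nu$ with $m_\eta\neq0$ and $x\in W$. Then
$$|\bar\nu|^2=|\bar\nu+\bar\eta-\bar\eta_0|^2=|\bar\nu|^2+2(\bar\nu,\bar\eta-\bar\eta_0)+|\bar\eta-\bar\eta_0|^2,$$
and the middle term on the right is non-negative. Thus $\bar\eta=\bar\eta_0$ and $x\bar\nu=\bar\nu$. This implies $x\nu=\nu$, so $\eta=\eta_0$. We have shown that $(D_1'e^\gamma)|_{W\nu}=m_{\eta_0}e^\nu$. Restriction to $W\nu$ commutes with the action of~$W$, so the claim follows from~\eqref{numind}.
\end{proof}

\begin{lemma}\label{lemstable}
The set $X_\cB$ is stable under~$W$.
\end{lemma}
\begin{proof}
Take $\Lambda\in X_\cB$ and $s\in\Sigma$ with $s\Lambda\neq\Lambda$. Write $\Lambda=x\nu$ with $\nu$ antidominant, so that $e^{s\Lambda}-e^\Lambda=C_sxe^\nu$. By (C2) and (C3), $C_sx$ is a linear combination of elements $C_w$ with $sw<w$. For one of these, $e^\Lambda$ appears in $C_we^\nu$. In particular $w\in W^{J(\nu)}$.

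Take $\gamma$ as in Lemma~\ref{lemind} and put $M=(\Ind L_0(w,\gamma))_\cB$. By Lemmata~\ref{lemsupp} and~\ref{lemind} and equation~\eqref{numind}, $N(M)$ is a finite sum, supported on~$X_\cB$, in which $e^\Lambda$ appears. By Lemma~\ref{lemtensor} and (C3), all composition factors $L_0(y,\gamma')$ of $\Res M$ satisfy $sy<y$. So by (C1), $s$ acts by $-1$ on $D_0\ch M=D_1N(M)$. As $D_1$ is invariant and $\cE$ is a domain, we obtain $sN(M)=-N(M)$. Hence $e^{s\Lambda}$ appears in $N(M)$, and $s\Lambda\in X_\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcells}]
A right cell which occurs in $\cB$ meets $W^\cB$, by Proposition~\ref{propnec} and Lemma~\ref{lemsupp}.

Conversely, take $\Lambda\in X_\cB$ and $w\in W^{J(\Lambda)}$. Let $\nu\in W\Lambda$ be antidominant and choose $\gamma$ as in Lemma~\ref{lemind}. We have $C_we^\nu\neq0$ by~\eqref{basis}, and $W\nu\subset X_\cB$ by Lemma~\ref{lemstable}. Lemma~\ref{lemsupp} then shows that $(\Ind L_0(w,\gamma))_\cB\neq0$. Let $L$ be a simple quotient of this module. By Frobenius reciprocity,
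\begin{equation}\label{embed}
L_0(w,\gamma)\subset\Res L.
\end{equation}
So $w\in\Gamma(L)$, by Proposition~\ref{propcell}$(i)$.
\end{proof}

\begin{remark}\label{remq}
Two examples for $\fq(n)$, where $\rho=0$, show why the entire numerator is needed.
\begin{enumerate}
\item The trivial module has cell $\{w_0\}$ and numerator $D_0/D_1$. Proposition~\ref{propnec} provides a regular weight in its support. For $n>1$ this is not the highest weight.
\item For $\fq(2)$ and $t\neq0$, the block of $L(t,t)$ has $X_\cB=\{(t,t)\}$, so it contains no finite dimensional simple module. Yet by~\eqref{chVerma}, its modules restrict to modules with the regular integral central character of $\mathfrak{gl}(2)$ given by $(t+\frac12,t-\frac12)$.
\end{enumerate}
\end{remark}

\section{Projective dimensions and finitistic dimensions}\label{secfd}

\subsection{Injective and projective modules}
Let $I^\fp(L)$ and $P^\fp(L)$ be the injective hull and the projective cover of a simple module $L$ in~$\cO^\fp$. The comparison with $\fg_\ev$ below follows the proof of \cite[Theorem~6.1]{CS}, see also~\cite{ChM}, with a simple submodule of $\Res L$ in the role of the highest weight. The case of dimension zero corresponds to the description of projective-injective modules in~\cite{CCC}.

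\begin{proposition}\label{proppd}
For a simple module $L\in\cB^\fp$ we have
$$\pd_{\cO^\fp}I^\fp(L)=\id_{\cO^\fp}P^\fp(L)=2\af(\Gamma(L))-2l(w_I).$$
\end{proposition}
\begin{proof}
The functors $\Res$, $\Ind$ and $\Coind$ restrict to the parabolic categories. There they are still exact and preserve projective and injective objects. So they do not increase projective or injective dimension.

Let $L_0(w,\gamma)$ be a simple submodule of $\Res L$, so that $w\in\Gamma(L)$. It is contained in the injective module $\Res I^\fp(L)$, which therefore has $I_0^\fp(w,\gamma)$ as a direct summand. On the other hand,
$$\Hom_\cO(L,\Coind I_0^\fp(w,\gamma))\simeq\Hom_{\cO^0}(\Res L,I^\fp_0(w,\gamma))\neq0,$$
so $I^\fp(L)$ is a direct summand of $\Coind I_0^\fp(w,\gamma)$. Thus $I^\fp(L)$ and $I^\fp_0(w,\gamma)$ have the same projective dimension, which is given by~\eqref{pd0}.

Dually, let $L_0(w,\gamma)$ be a simple quotient of $\Res L$. Again $w\in\Gamma(L)$. Then $P_0^\fp(w,\gamma)$ is a direct summand of $\Res P^\fp(L)$, and $P^\fp(L)$ is a direct summand of $\Ind P^\fp_0(w,\gamma)$. The second equality follows.
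\end{proof}

Taking $I=\emptyset$, Proposition~\ref{propcell} turns this into
$$\pd_\cO I(L)=2(|\Delta_\ev^+|-\GK L).$$
So the set $\af(W^\cB)$ is an invariant of the abelian category~$\cB$.

\subsection{Finitistic dimension of a block}

\begin{theorem}\label{thmfd}
Let $\fg$ satisfy \eqref{inv} and let $\cB$ be a block of~$\cO$.
\begin{enumerate}[$(i)$]
\item We have $\displaystyle\fd\cB=2\af_\cB=2\max_{\Lambda\in X_\cB}\af(w_0w_{J(\Lambda)})$.
\item The category $\cB^\fp$ is non-zero if and only if $I\subset\cL(w)$ for some $w\in W^\cB$. In that case
$$\fd\cB^\fp=2\max\{\af(w)\,|\,w\in W^\cB,\;I\subset\cL(w)\}-2l(w_I).$$
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{maxa}, part $(i)$ is the case $I=\emptyset$ of~$(ii)$. By Theorem~\ref{thmcells} and Proposition~\ref{propcell}, the cells of the simple modules in $\cB^\fp$ are the right cells of the elements $w\in W^\cB$ with $I\subset\cL(w)$. This gives the first claim in~$(ii)$.

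Denote the right-hand side of the formula in $(ii)$ by~$r$. The category $\cB^\fp$ is a direct summand of $\cO^\fp$. So by Proposition~\ref{proppd}, it contains an injective module of projective dimension~$r$, and all its projective modules have injective dimension at most~$r$. Suppose that $0\neq M\in\cB^\fp$ has finite projective dimension~$k$. Then $\Ext^k_{\cO^\fp}(M,L)\neq0$ for some simple $L\in\cB^\fp$. The functor $\Ext^k_{\cO^\fp}(M,-)$ is right exact, so $\Ext^k_{\cO^\fp}(M,P^\fp(L))\neq0$. Hence $k\le r$.
\end{proof}

For $\mathfrak{pe}(n)$, the set $X_\cB$ is stable under adding $\pm2\varepsilon_i$, see~\cite{CC}. It thus contains regular weights, and $\fd\cB=2l(w_0)$ for every block, with $w_0$ the longest element of the integral Weyl group.

\section{Blocks and their cores}\label{seccore}

In this section $\fg$ is one of
$$\mathfrak{gl}(m|n),\quad\mathfrak{osp}(d|2n),\quad\fq(n),\quad D(2,1;\alpha),\quad G(3),\quad F(4),$$
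with its distinguished Borel subalgebra. We call the last three exceptional.

\subsection{The least singular weights of a block}
Fix $\Lambda\in X_\cB$. For $\fg\neq\fq(n)$, let $A$ be a set of linearly independent and mutually orthogonal isotropic roots orthogonal to~$\Lambda$, of maximal size. For $\fq(n)$, let $A$ be a maximal set of mutually orthogonal roots $\varepsilon_i-\varepsilon_j$ with $\Lambda_i+\Lambda_j=0$. The number $|A|$ depends only on~$\cB$, and $\cB$ is {\em atypical} if it is positive. We have
\begin{equation}\label{sandwich}
\Lambda+\Z A\;\subset\;X_\cB\;\subset\;W_\fg(\Lambda+\C A).
\end{equation}
The first inclusion comes from the singular vectors in Verma modules provided by the Shapovalov determinants, see \cite{Go1,Go2} and \cite[Chapters~9 and~10]{Mu}. The second is the description of central characters, see \cite[Chapter~2]{CW} and \cite[Chapter~13]{Mu}.

Let $W_{\rm core}\subset W$ be the subgroup which fixes $\Lambda+\C A$ pointwise. Since $\Z A$ is Zariski dense in $\C A$, this is the stabiliser of some $\Lambda'\in\Lambda+\Z A$, and of infinitely many if $A\neq\emptyset$. We put $J=J(\Lambda')$.

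\begin{theorem}\label{thmcore}
Assume that $\cB$ is integral or that $\fg$ is not exceptional. Then
$$\fd\cB=2\af(w_0w_J)\quad\mbox{and}\quad\min_{0\neq M\in\cB}\GK M=|\Delta_\ev^+|-\af(w_0w_J).$$
If $\cB$ is integral, the right cells which occur in $\cB$ are those which meet~$W^J$.
\end{theorem}
\begin{proof}
We have $\Lambda'\in X_\cB$ by~\eqref{sandwich}. Let $\mu\in\Lambda+\C A$ be real. Its stabiliser contains that of~$\Lambda'$. So by Lemma~\ref{lemperm}, a right cell which meets $W^{J(\mu)}$ also meets~$W^J$. By~\eqref{maxa} this gives
\begin{equation}\label{mono}
\af(w_0w_{J(\mu)})\le\af(w_0w_J).
\end{equation}
If $\cB$ is integral, then $W=W_\fg$, so each element of $X_\cB$ is $W$-conjugate to such a~$\mu$. All claims then follow from Theorem~\ref{thmcells}, Corollary~\ref{corGK} and Theorem~\ref{thmfd}.

Now let $\fg$ be non-exceptional and $\Lambda''\in X_\cB$. We use the standard coordinates on~$\ft^\ast$. The coordinates of $\Lambda$ consist of $|A|$ atypical pairs and the remaining ones, which form the {\em core}. By~\eqref{sandwich}, $\Lambda''$ has the same core, up to order and, for $\mathfrak{osp}(d|2n)$, up to signs. Moreover $\Lambda''-\Lambda$ has integer coordinates. Hence the atypical pairs of $\Lambda$ and $\Lambda''$ agree modulo~$\Z$, again up to order and, for $\mathfrak{osp}(d|2n)$, up to signs. So there is a permutation $g$ of the coordinates, signed in the orthosymplectic case, which preserves $\Delta_\ev$ and satisfies $g\Lambda''\in\Lambda+\Z A$.

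Both $g\Lambda-\Lambda$ and $g\rho-\rho$ have integer coordinates. Thus $g\Xi=\Xi$, and $g$ is an automorphism of~$\Delta_\Xi$. It follows that $J(\Lambda'')$ and $J(g\Lambda'')$ differ by an automorphism of the Coxeter system $(W,\Sigma)$. Such an automorphism preserves~$\af$. Applying \eqref{mono} to $\mu=g\Lambda''$, we conclude that $\af_\cB=\af(w_0w_J)$.
\end{proof}

For non-integral blocks of the exceptional superalgebras we leave the answer in the form of Theorem~\ref{thmfd}. The next statement needs no restriction.

\begin{proposition}
A right cell which occurs in an atypical block $\cB$ is the cell of infinitely many non-isomorphic simple modules in~$\cB$.
\end{proposition}
\begin{proof}
Call the cell $\Gamma$. By Theorem~\ref{thmcells} we may choose $\Lambda\in X_\cB$ such that $\Gamma$ meets $W^{J(\Lambda)}$. By Lemma~\ref{lemperm}, it then meets $W^{J(\Lambda')}$ for each of the infinitely many $\Lambda'\in\Lambda+\Z A$ with stabiliser $W_{\rm core}$. For each of them, \eqref{embed} provides a simple module in $\cB$ with cell $\Gamma$ whose restriction contains some $L_0(w,\gamma)$. By the last statement of Lemma~\ref{lemind}, infinitely many different $\gamma$ arise. Since the restriction of a simple module has finite length, the claim follows.
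\end{proof}

\subsection{The case $\fg=\fq(n)$}
Take any $\lambda\in\C^n$. For $t\in\C$ let $m_t$ be the number of coordinates of $\lambda$ equal to~$t$. For a class $\xi\in\C/\Z$, list the positive numbers among the $m_t-m_{-t}$ with $t\in\xi$. Add parts equal to $1$ to obtain a partition $\pi^\xi$ of $\sum_{t\in\xi}m_t$. Then $W$ is a product of symmetric groups indexed by the classes, and $W_{\rm core}$ is the product of the Young subgroups of types~$\pi^\xi$. For a Young subgroup $W_J$ of type $\pi$ in a symmetric group one has $\af(w_0w_J)=\sum_i(i-1)\pi_i$. Theorem~\ref{thmcore} thus takes the following form.

\begin{corollary}
The block of category $\cO$ for $\fq(n)$ which contains $L(\lambda)$ has finitistic dimension
$$2\sum_{\xi\in\C/\Z}\;\sum_{i\ge1}(i-1)\pi^\xi_i.$$
\end{corollary}

For example, $\lambda=(1,1,1,-1)$ gives the partition $(2,1,1)$. Its block has finitistic dimension~$6$, and its smallest modules have Gelfand--Kirillov dimension~$3$.

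\subsection{The case $\fg=\mathfrak{osp}(d|2n)$}
Write $\Lambda=\sum_ix_i\varepsilon_i+\sum_jy_j\delta_j$, with arbitrary complex coordinates. For $t\in\C/\{\pm1\}$ put
$$c_t=|\{i\,|\,x_i=\pm t\}|-|\{j\,|\,y_j=\pm t\}|.$$
The group $W_{\rm core}$ is generated by the reflections in those roots of $\Delta_\Xi$ which are orthogonal to $\Lambda$ and only involve the core. For $d$ odd and $y_j=0$, the root $2\delta_j$ is not in~$\Delta_\Xi$. All other even roots orthogonal to $\Lambda$ are. We obtain the following description.

\begin{corollary}
The block of category $\cO$ for $\mathfrak{osp}(d|2n)$ which contains $L(\Lambda-\rho)$ has finitistic dimension $2\af(w_0w_J)$, where $W_J$ is conjugate to
$$W_{\rm core}=W'\times\prod_{t\neq0}S_{|c_t|}.$$
Here $S_{|c_t|}$ permutes, with the appropriate signs, the core coordinates equal to~$\pm t$, and $W'$ acts on the core coordinates equal to~$0$. If $c_0\ge0$, then $W'$ has type $B_{c_0}$ for $d$ odd and $D_{c_0}$ for $d$ even. If $c_0<0$, then $W'$ has type $D_{-c_0}$ for $d$ odd and $C_{-c_0}$ for $d$ even.
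\end{corollary}

\end{document}
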